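\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSp}{\mathrm{PSp}}

\begin{document}

\title{Hecke bimodules and the double-coset product in $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mesland and \c{S}eng\"un attach a bimodule over a crossed product $B\rtimes_r\Gamma$ to each element commensurating a discrete group $\Gamma$. Their main theorem asserts that these bimodules multiply as double cosets do, so that Shimura's Hecke ring maps to $KK_0(B\rtimes_r\Gamma,B\rtimes_r\Gamma)$. We show that this theorem is false as stated. It fails for a congruence subgroup of $\SL_3(\Z)$, and for cocompact lattices in $\PSp(n,1)$ it fails even rationally. A short matrix computation gives the correct product formula under the original hypotheses: each of Shimura's structure constants has to be replaced by a permutation representation of that dimension. From this formula we recover the ring homomorphism integrally for Fuchsian groups, after inverting $2$ for Kleinian groups, and rationally for real and complex hyperbolic lattices and for arithmetic manifolds.
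\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a discrete subgroup $\Gamma$ of a locally compact group $G$, a group $S$ between $\Gamma$ and its commensurator, and a $C^*$-algebra $B$ with an action of $S$. Put $A=B\rtimes_r\Gamma$. In \cite{MS1}, Mesland and \c{S}eng\"un associate to each $g\in S$ an $A$-bimodule $T_g$, whose class in $KK_0(A,A)$ serves as a Hecke operator. Write the product of two double cosets in Shimura's Hecke ring $\Z[\Gamma,S]$ as
\begin{equation}\label{shimura}
[\Gamma g^{-1}\Gamma]\cdot[\Gamma h^{-1}\Gamma]=\sum_k m_k[\Gamma z_k\Gamma].
\end{equation}
The main theorem of their second paper \cite[Theorem 4.8]{MS2} consists of two assertions.
\begin{itemize}
\item[(I)] The bimodules $T_g\otimes_AT_h$ and $\bigoplus_k\big(T_{z_k^{-1}}\big)^{\oplus m_k}$ are unitarily isomorphic.
\item[(II)] Hence $[\Gamma g^{-1}\Gamma]\mapsto[T_g]$ defines a ring homomorphism $\Z[\Gamma,S]\to KK_0(A,A)$.
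\end{itemize}

We do not prove this theorem at its stated strength, because \emph{both assertions are false in general}. The reason can be seen on a finite covering $q$ of degree $d$. In cohomology, pull-back followed by transfer is multiplication by $d$. In $K$-theory it is multiplication by the flat bundle $q_!1$, whose class need not be $d$. The purpose of this paper is to give a simple proof of the corrected theorem, to disprove the original one, and to recover (II) in cases of arithmetic interest.

In Section \ref{product} we prove the main result. The integer $m_k$ counts a finite set $F_k$ on which the group $\Gamma\cap z_k\Gamma z_k^{-1}$ acts. With no further hypothesis on $\Gamma$, $S$ or $B$, we show that
\[
T_g\otimes_AT_h\simeq\bigoplus_kT(z_k,\ell^2F_k),
\]
where $T(z,\pi)$ is $T_{z^{-1}}$ twisted by the representation $\pi$. Assertion (I) is what one obtains by treating the action on $F_k$ as trivial. The argument of \cite{MS2} passes through anchored bi-$\Gamma$-sets, a counting argument and several computations with inner products. Here the bimodules are viewed as homomorphisms $A\to M_n(A)$, and the proof consists of composing two of them. It also shows that (II) holds in full generality for an extension of the Hecke ring that retains the representations.

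Section \ref{failure} contains the counterexamples. Assertion (II) fails on the topological $K$-theory of the Klein bottle, and on that of the Borel--Serre compactification for a torsion-free congruence subgroup of $\SL_3(\Z)$. For cocompact lattices in $\PSp(n,1)$, $n\geq 2$, and $B=\C$, it fails even after tensoring with $\Q$. Assertion (I) already fails for Fuchsian lattices.

In Section \ref{positive} we prove (II) as stated, for every $B$, when $\Gamma$ is a torsion-free Fuchsian group. For Kleinian groups, and so for torsion-free subgroups of Bianchi groups, we prove it after inverting $2$. We prove it rationally for discrete isometry groups of real and complex hyperbolic spaces, and for the algebras $C_0(X)$ that describe arithmetic manifolds.

The closest earlier work is that of Vaes \cite[Section 2.1]{Vaes}. He introduced the extended Hecke ring and showed that it describes the finite index bimodules of certain $\mathrm{II}_1$ factors. Our product formula is the $C^*$-algebraic counterpart of his fusion rule, and both are forms of Mackey's double coset formula. That the Hecke relations depend on the identity ``transfer after restriction equals the index'' is a theorem of Yoshida \cite{Yoshida}. Behrens and Lawson \cite[Section 11.2]{BL} discuss this obstruction for topological automorphic forms. The use of a Kazhdan projection in Section \ref{failure} is taken from Skandalis \cite{Skandalis} (see also \cite{Puschnigg}), and Section \ref{positive} applies Kasparov's Dirac--dual Dirac method. The theorem of \cite{MS2} has been quoted since, for instance in \cite[Section 7]{Song}, and we know of no earlier correction. The results of \cite{MS1,MS2} on individual operators $T_g$ are not at issue here.

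\subsection*{Set-up and notation}
As in \cite{MS2}, whose arXiv numbering we follow, $\Gamma\subset G$ is discrete and torsion-free, and $\Gamma\subset S\subset C_G(\Gamma)$, where $C_G(\Gamma)$ is the commensurator. So that $KK_0(A,A)$ is defined, $\Gamma$ is countable and $B$ is separable. We give $S$ the discrete topology and regard $A$ as a subalgebra of $B\rtimes_rS$, whose canonical unitary multipliers $u_s$ satisfy $u_sbu_s^*=s(b)$. The stabiliser in $\Gamma$ of a coset $z\Gamma\in S/\Gamma$ is the finite index subgroup $\Gamma_z=\Gamma\cap z\Gamma z^{-1}$.

A nondegenerate $*$-homomorphism $t:A\to M_n(A)$ makes the Hilbert module $A^n$ into a bimodule. The tensor product of the bimodules of $t$ and $t'$ is the bimodule of $(\id\otimes t')\circ t$, and it represents the Kasparov product $[t]\otimes[t']$. For a representation $\pi:\Lambda\to U(n)$ of a subgroup $\Lambda\subset\Gamma$, Fell's absorption principle provides the $*$-homomorphism
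\[
\hat\pi:B\rtimes_r\Lambda\to M_n(B\rtimes_r\Lambda),\qquad bu_\lambda\mapsto\pi(\lambda)\otimes bu_\lambda .
\]

Write $\Gamma g^{-1}\Gamma=\bigsqcup_{i=1}^dg_i\Gamma$ and $\Gamma h^{-1}\Gamma=\bigsqcup_jh_j\Gamma$. The Hecke bimodule $T_g$ of \cite[Section 4.1]{MS2} is $A^d$ with the left action
\begin{equation}\label{Tg}
t_g(bu_\gamma)_{ij}=\begin{cases}g_i^{-1}(b)\,u_{g_i^{-1}\gamma g_j}&\text{if }\gamma g_j\Gamma=g_i\Gamma,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In \eqref{shimura}, the $z_k$ represent the double cosets in $\Gamma g^{-1}\Gamma h^{-1}\Gamma$, and $m_k$ is the number of pairs $(i,j)$ with $g_ih_j\Gamma=z_k\Gamma$ (see \cite[Chapter 3]{Shimura}).

\section{The product of Hecke bimodules}\label{product}

We first place the $T_g$ in a family of bimodules that is closed under tensor products. The product formula can then be read off.

\subsection{Graded representations}
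A \emph{graded representation} is a finite-dimensional unitary representation $V$ of $\Gamma$ with an orthogonal decomposition $V=\bigoplus_{x\in S/\Gamma}V_x$ such that $\gamma V_x=V_{\gamma x}$. Choose an orthonormal basis $e_1,\dots,e_n$ and \emph{labels} $s_i\in S$ with $e_i\in V_{s_i\Gamma}$. Let $\pi(\gamma)$ be the matrix of $\gamma$, and set
\begin{equation}\label{tV}
t_V(bu_\gamma)_{ij}=\pi_{ij}(\gamma)\,u_{s_i}^*\,bu_\gamma\,u_{s_j}
=\pi_{ij}(\gamma)\,s_i^{-1}(b)\,u_{s_i^{-1}\gamma s_j}.
\end{equation}
This is $U^*\hat\pi(\cdot)U$ with $U=\mathrm{diag}(u_{s_i})$, so it extends to a $*$-homomorphism on $A$. Its entries lie in $A$, because $\pi_{ij}(\gamma)\neq0$ forces $s_i^{-1}\gamma s_j\in\Gamma$. It is nondegenerate, because $t_V(b)=\mathrm{diag}(s_i^{-1}(b))$. We denote the resulting bimodule by $T(V)$.

If $(e_i',s_i')$ is another choice and $e_j=\sum_ic_{ij}e_i'$, then the two homomorphisms are conjugate by the unitary $(c_{ij}u_{s_i'}^*u_{s_j})\in M_n(\C\Gamma)$. Thus, up to unitary isomorphism, $T(V)$ depends only on the isomorphism class of $V$. Clearly $T(V\oplus W)\simeq T(V)\oplus T(W)$.

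Given a finite-dimensional unitary representation $\pi$ of $\Gamma_z$, grade $\mathrm{Ind}_{\Gamma_z}^\Gamma\pi$ by placing $\pi$ in degree $z\Gamma$, and call its bimodule $T(z,\pi)$. Splitting $S/\Gamma$ into $\Gamma$-orbits gives
\begin{equation}\label{orbits}
T(V)\simeq\bigoplus_{\Gamma z\Gamma}T(z,V_{z\Gamma}).
\end{equation}
For the permutation representation $P_g=\ell^2(\Gamma g^{-1}\Gamma/\Gamma)$ with labels $g_i$, formula \eqref{tV} is \eqref{Tg}. Hence $T_g=T(P_g)=T(g^{-1},1)$.

\subsection{Convolution}
Let $V$ and $W$ be graded representations. For a coset $x\in S/\Gamma$, let $x\times_\Gamma W$ be the copy of the Hilbert space $W$ formed by the symbols $[s,w]$, with $s\in x$ and $w\in W$, subject to $[s\gamma,w]=[s,\gamma w]$. Put
\[
V*W=\bigoplus_xV_x\otimes(x\times_\Gamma W),\qquad \gamma(v\otimes[s,w])=\gamma v\otimes[\gamma s,w],
\]
and give $v\otimes[s,w]$ the degree $sy$ when $w\in W_y$. If $(e_i,s_i,\pi)$ and $(e'_p,s'_p,\pi')$ are bases, labels and matrices for $V$ and $W$, then $V*W$ has the basis $e_i\otimes[s_i,e'_p]$, with labels and matrix coefficients
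\begin{equation}\label{conv}
s_is'_p\qquad\text{and}\qquad\pi_{ij}(\gamma)\,\pi'_{pq}(s_i^{-1}\gamma s_j).
\end{equation}
The last expression is read as $0$ when $\pi_{ij}(\gamma)=0$.

\begin{proposition}\label{tensor}
There is a unitary isomorphism $T(V)\otimes_AT(W)\simeq T(V*W)$.
\end{proposition}

\begin{proof}
Applying \eqref{tV} twice, we find
\[
t_W\big(t_V(bu_\gamma)_{ij}\big)_{pq}
=\pi_{ij}(\gamma)\,\pi'_{pq}(s_i^{-1}\gamma s_j)\;u_{s_is'_p}^*\,bu_\gamma\,u_{s_js'_q}.
\]
By \eqref{conv}, this says that $(\id\otimes t_W)\circ t_V=t_{V*W}$.
\end{proof}

For $g,h\in S$ and $z_k$ as in \eqref{shimura}, put
\[
F_k=\{g_i\Gamma:\ g_i^{-1}z_k\in\Gamma h^{-1}\Gamma\}\subset S/\Gamma .
\]
This set is stable under $\Gamma_{z_k}$. The map $(i,j)\mapsto g_i\Gamma$ is a bijection from the set of pairs with $g_ih_j\Gamma=z_k\Gamma$ onto $F_k$, so $|F_k|=m_k$.

\begin{theorem}\label{main}
For every $S$-$C^*$-algebra $B$ and all $g,h\in S$, there is a unitary isomorphism of bimodules
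\[
T_g\otimes_AT_h\simeq\bigoplus_kT(z_k,\ell^2F_k).
\]
In particular, \textup{(I)} holds for the pair $(g,h)$ if each $\Gamma_{z_k}$ acts trivially on $F_k$, for instance if every $m_k$ equals $1$.
\end{theorem}

\begin{proof}
By Proposition \ref{tensor}, the left side is $T(P_g*P_h)$. By \eqref{conv}, $P_g*P_h$ has a basis indexed by the pairs $(i,j)$, with labels $g_ih_j$. The group $\Gamma$ permutes this basis, and it moves the first index as it moves the cosets $g_i\Gamma$. So the component of degree $z_k\Gamma$ is $\ell^2F_k$ as a representation of $\Gamma_{z_k}$. Now apply \eqref{orbits}.
\end{proof}

Let $\mathcal R[\Gamma,S]$ be the Grothendieck group of graded representations. The product $*$ is biadditive, and it is associative because \eqref{conv} gives the same labels and matrices for both bracketings of a triple product. Its unit is the trivial representation in degree $\Gamma$. Up to conventions, this is the ring of Vaes's extended Hecke fusion algebra \cite{Vaes}.

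\begin{corollary}\label{extended}
For every $B$ there are ring homomorphisms
\[
\Z[\Gamma,S]\xleftarrow{\ \dim\ }\mathcal R[\Gamma,S]\xrightarrow{\ T\ }KK_0(A,A),\qquad
\dim V=\sum_{\Gamma z\Gamma}(\dim V_{z\Gamma})[\Gamma z\Gamma],
\]
which send $P_g$ to $[\Gamma g^{-1}\Gamma]$ and to $[T_g]$ respectively.
\end{corollary}

\begin{proof}
The map $T$ is multiplicative by Proposition \ref{tensor}. The map $\dim$ is multiplicative because Shimura's product counts the labels $s_is'_p$ lying in each coset.
\end{proof}

\begin{remark}
The gap in \cite{MS2} lies in Lemma 4.6. For $z=g_ih_j$, that lemma uses the map
\[
\Gamma z\Gamma\to\Gamma g^{-1}\Gamma\times_\Gamma\Gamma h^{-1}\Gamma,\qquad\gamma z\delta\mapsto[\gamma g_i,h_j\delta].
\]
Every $\gamma\in\Gamma_z$ satisfies $z=\gamma z\delta$ for some $\delta\in\Gamma$. So the map is well defined only if $\Gamma_z$ fixes the coset $g_i\Gamma$, which it need not do.
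\end{remark}

\section{Failure of the double-coset relations}\label{failure}

Assertion (II) is equivalent to the vanishing, for all $g,h\in S$, of the \emph{defect}
\begin{equation}\label{defect}
\Delta(g,h):=[T_g]\otimes[T_h]-\sum_km_k[T_{z_k^{-1}}]
=\sum_k\Big([T(z_k,\ell^2F_k)]-m_k[T(z_k,1)]\Big).
\end{equation}
The second equality is Theorem \ref{main}. A nonzero defect disproves both (I) and (II).

\subsection{Flat line bundles}
For a character $\chi:\Gamma\to\{\pm1\}$, the bimodule $T(1,\chi)$ is that of the automorphism $\hat\chi$ of $A$. Our first two examples have defect $[\hat\chi]-1$.

\begin{lemma}\label{line}
Let $S$ act on a simply connected manifold $X$, possibly with corners, so that $\Gamma$ acts freely and properly with compact quotient $M$. Let $B=C_0(X)$. Suppose that $\chi(\alpha)=-1$ for some $\alpha\in\Gamma$ of finite order in the abelianisation of $\Gamma$. Then $[\hat\chi]-1$ acts nontrivially on $K_0(A)\simeq K^0(M)$.
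\end{lemma}

\begin{proof}
The Morita isomorphism $K^0(M)\simeq K_0(A)$ sends a $\Gamma$-vector bundle $E$ on $X$ to the completion of $C_c(X,E)$, on which $u_\gamma$ acts by translation. Twisting by $\hat\chi$ multiplies this action by $\chi(\gamma)$. So $[\hat\chi]$ acts on $K^0(M)$ as multiplication by the flat line bundle $L$ with holonomy $\chi$.

Suppose that $[L]=1$. Taking determinants shows that $L$ is trivial, so there is a continuous $f:X\to U(1)$ with $f(\gamma x)=\chi(\gamma)f(x)$. As $X$ is simply connected, $f=e^{2\pi i\varphi}$ for a continuous real function $\varphi$. The difference $\theta(\gamma)=\varphi(\gamma x)-\varphi(x)$ lies in $\frac12\Z$, so it is independent of $x$. Thus $\theta$ is a homomorphism $\Gamma\to\frac12\Z$ with $\chi=e^{2\pi i\theta}$. It vanishes on $\alpha$, which contradicts $\chi(\alpha)=-1$.
\end{proof}

\begin{example}\label{klein}
Let $G$ be the affine group of $X=\R^2$, and put
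\[
\alpha(x,y)=(x+1,y),\qquad\beta(x,y)=(-x,y+1),\qquad h(x,y)=(2x,y).
\]
Take $\Gamma=\langle\alpha,\beta\rangle$ and $S=\langle\Gamma,h\rangle$, so that $M$ is the Klein bottle. Define $\chi(\alpha^m\beta^n)=(-1)^m$. Then $h\Gamma h^{-1}=\langle\alpha^2,\beta\rangle=\ker\chi$, and therefore
\[
\Gamma h\Gamma=h\Gamma\sqcup\alpha h\Gamma,\qquad\Gamma h^{-1}\Gamma=h^{-1}\Gamma,\qquad[\Gamma h\Gamma]\cdot[\Gamma h^{-1}\Gamma]=2[\Gamma].
\]
The only set $F_k$ is $\Gamma/\ker\chi$, whose permutation representation is $1\oplus\chi$. Hence $\Delta(h^{-1},h)=[\hat\chi]-1$. Since $\beta\alpha\beta^{-1}=\alpha^{-1}$, Lemma \ref{line} shows that this is nonzero for $B=C_0(X)$.

In geometric terms, the two Hecke operators are pull-back and transfer along a double covering $q:M\to M$, and $q_!q^*1=1+[L]\neq2$. Thus \cite[Corollary 4.10]{MS2}, the version of (II) for $KK_0(C_0(M),C_0(M))$, fails as well.
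\end{example}

\begin{example}\label{sl3}
Let $G=\SL_3(\R)$, and write $e_{ij}(n)$ for the elementary matrices. Let $S$ consist of the matrices in $\SL_3(\Z)$ that are congruent to $1$ modulo $3$ and whose reduction modulo $2$ lies in the upper left copy of $\SL_2(\mathbf F_2)\simeq\mathfrak S_3$. This group is torsion-free by Minkowski's lemma. It maps onto $\mathfrak S_3$, since it contains $e_{12}(3)$ and $e_{21}(3)$. Let $\Gamma\subset S$ be the preimage of the subgroup of order two generated by the reduction of $\alpha=e_{12}(3)$, and let $\chi:\Gamma\to\{\pm1\}$ be the quotient map.

The set $S/\Gamma$ has three points. The group $\Gamma$ fixes one of them and permutes the other two through $\chi$. For $g\in S\setminus\Gamma$ we thus have $\Gamma g^{-1}\Gamma=S\setminus\Gamma$ and
\[
[\Gamma g^{-1}\Gamma]^2=2[\Gamma]+[\Gamma g^{-1}\Gamma],\qquad
T_g\otimes_AT_g\simeq T(1,1\oplus\chi)\oplus T_g .
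\]
Hence $\Delta(g,g)=[\hat\chi]-1$. We have $\chi(\alpha)=-1$, and $\alpha^{12}=[e_{13}(6),e_{32}(6)]$ is a commutator in $\Gamma$.

Let $X$ be the Borel--Serre partial compactification of $\SL_3(\R)/\mathrm{SO}(3)$. It is a contractible manifold with corners on which $S$ acts properly and cocompactly \cite{BS}, so Lemma \ref{line} applies. The operators $T_g$ therefore do not make $K^0(\Gamma\backslash X)$ into a $\Z[\Gamma,S]$-module.
\end{example}

\subsection{Group $C^*$-algebras of lattices}
For the rest of this section $B=\C$, and $\Gamma$ is a lattice in a connected noncompact simple Lie group $G$ with trivial centre. Let $\lambda$ and $\rho$ be the left and right regular representations of $\Gamma$. For an $A$-bimodule $T$, let $\nu(T)$ be the dimension of the space of vectors in $T\otimes_A\ell^2\Gamma$ fixed by all the operators $u_\gamma\otimes\rho(\gamma)$.

\begin{lemma}\label{nu}
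Let $h\in S$ and $d=[\Gamma:\Gamma_h]$. For the pair $(h^{-1},h)$, the two bimodules in \textup{(I)} have $\nu=1$ and $\nu=d$ respectively. So \textup{(I)} fails whenever $d>1$.
\end{lemma}

\begin{proof}
For a graded representation $V$, the unitary $e_i\otimes\delta_\sigma\mapsto e_i\otimes\delta_{s_i\sigma}$ identifies $T(V)\otimes_A\ell^2\Gamma$ with $\bigoplus_{s\in S}V_{s\Gamma}\otimes\delta_s$. By \eqref{tV}, the action of $\gamma$ becomes
\[
v\otimes\delta_s\mapsto\gamma v\otimes\delta_{\gamma s\gamma^{-1}}.
\]
The norms of the components of a fixed vector are square-summable and constant on $\Gamma$-conjugacy classes. By Borel's density theorem, finite index subgroups of $\Gamma$ have trivial centraliser in $G$, so the only finite class is $\{1\}$. Therefore $\nu(T(V))$ is the dimension of the $\Gamma$-invariants in the component of $V$ over the trivial coset.

For the left side of (I), this component is $\ell^2(\Gamma h\Gamma/\Gamma)=\ell^2(\Gamma/\Gamma_h)$, whose invariants have dimension $1$. For the right side it is the trivial representation of dimension $d$.
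\end{proof}

Elements with $d>1$ exist in $C_G(\Gamma)$ whenever $\Gamma$ is arithmetic. Indeed, $d=1$ forces $h\Gamma h^{-1}=\Gamma$ by comparison of covolumes, and the normaliser of $\Gamma$ is discrete while its commensurator is dense.

\begin{proposition}\label{rational}
Let $\Gamma$ be a cocompact lattice in $\PSp(n,1)$, $n\geq2$, and let $h\in S$ satisfy $\Gamma_h\neq\Gamma$. Then $\Delta(h^{-1},h)$ has infinite order in $KK_0(C^*_r\Gamma,C^*_r\Gamma)$.
\end{proposition}

\begin{proof}
By Lemma \ref{nu}, it suffices to find an additive map $KK_0(A,A)\to\Z$ sending each $[T(V)]$ to $\nu(T(V))$. For a separable $C^*$-algebra $C$, put
\[
J(C)=\ker(C\otimes_{\max}A\to C\otimes_{\min}A).
\]
The functor $K_0\circ J$ is homotopy invariant and stable. It is split exact because both tensor products preserve split extensions. By Higson's theorem \cite{Higson}, any functor with these three properties factors through $KK$. So $KK_0(A,A)$ acts on $K_0(J(A))$.

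We use two facts about $\Gamma$. First, it has property (T) \cite[Section 3.3]{BHV}. Thus $C^*\Gamma$ contains the Kazhdan projection, which acts in each unitary representation as the projection onto the fixed vectors. Let $p$ be its image in $A\otimes_{\max}A$ under $\gamma\mapsto u_\gamma\otimes u_\gamma$. As $\lambda\otimes\lambda$ has no nonzero fixed vectors, $p$ lies in $J(A)$. Second, the representation $\mu(u_\gamma\otimes u_\sigma)=\lambda(\gamma)\rho(\sigma)$ of $A\otimes_{\max}A$ on $\ell^2\Gamma$ maps $J(A)$ into the compact operators. This is the Akemann--Ostrand property, proved for these groups by Skandalis \cite{Skandalis} (see also \cite[Section 5.3]{BO}). It yields a map $\mu_*:K_0(J(A))\to\Z$.

The map $x\mapsto\mu_*(x\cdot[p])$ sends $[T(V)]$ to the rank of $(\id\otimes\mu)(t_V\otimes\id)(p)$. This operator is the projection onto the fixed vectors in $T(V)\otimes_A\ell^2\Gamma$, so its rank is $\nu(T(V))$.
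\end{proof}

\section{Hecke modules up to torsion}\label{positive}

We now give conditions under which the defect is controlled by flat vector bundles, and deduce (II) with suitable coefficients. In this section we assume that $\Gamma$ has a classifying space $Y$ that is a CW-complex of finite dimension $n$. For a finite index subgroup $\Lambda$, let $Y_\Lambda$ be the corresponding cover. Let $R(\Lambda)$ be the Grothendieck ring of finite-dimensional unitary representations of $\Lambda$, and let $K(Y_\Lambda)$ be that of complex vector bundles on $Y_\Lambda$. Passing to flat bundles gives a ring homomorphism $R(\Lambda)\to K(Y_\Lambda)$.

\subsection{Proper algebras}\label{proper}
A separable, possibly graded, $\Gamma$-$C^*$-algebra $D$ is \emph{proper} if there are a second countable, locally compact, proper $\Gamma$-space $X$ and a nondegenerate equivariant $*$-homomorphism from $C_0(X)$ to the central multipliers of $D$. We say that $B$ is \emph{dominated by a proper algebra} if there are such a $D$ and classes $\xi\in KK_0^\Gamma(B,D)$ and $\eta\in KK_0^\Gamma(D,B)$ with $\xi\otimes_D\eta=1_B$.

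This holds trivially when $B$ is proper. If $\Gamma$ has the Haagerup property, then $\C$ is dominated by a proper algebra, by the theorem of Higson and Kasparov \cite{HK} (see also \cite{Tu}). Tensoring with $B$ shows that the same is then true of every $B$.

\begin{lemma}\label{flat}
Let $B$ be dominated by a proper algebra, let $z\in S$ and put $\Lambda=\Gamma_z$. The additive map $R(\Lambda)\to KK_0(A,A)$ given by $\pi\mapsto[T(z,\pi)]$ vanishes on the kernel of $R(\Lambda)\to K(Y_\Lambda)$.
\end{lemma}

\begin{proof}
Write $\Gamma=\bigsqcup_{i=1}^d\delta_i\Lambda$. Define $r:A\to M_d(B\rtimes_r\Lambda)$ by letting $r(bu_\gamma)_{ij}$ be $u_{\delta_i}^*bu_\gamma u_{\delta_j}$ if $\delta_i^{-1}\gamma\delta_j\in\Lambda$, and $0$ otherwise. It is a $*$-homomorphism for the same reason as \eqref{tV}. Define $c:B\rtimes_r\Lambda\to A$ by $c(a)=u_z^*au_z$. Computed with the labels $\delta_iz$, the homomorphism \eqref{tV} for $\mathrm{Ind}_\Lambda^\Gamma\pi$ is $(\id\otimes c)\circ(\id\otimes\hat\pi)\circ r$. Moreover, $[\hat\pi]$ is the image of $1_B\otimes[\pi]\in KK_0^\Lambda(B,B)$ under Kasparov's descent map $j_\Lambda$ \cite{Kasparov}. Thus
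\[
[T(z,\pi)]=[r]\otimes j_\Lambda(1_B\otimes[\pi])\otimes[c].
\]
It remains to show that $1_B\otimes y=0$ for every $y$ in the kernel.

Take $X$, $D$, $\xi$ and $\eta$ as in Section \ref{proper}. Since $\Lambda$ is torsion-free, it acts freely on $X$, and we obtain a classifying map $\Lambda\backslash X\to Y_\Lambda$. A Hermitian vector bundle on $Y_\Lambda$ pulls back to a $\Lambda$-bundle $E$ on $X$. The algebra $D$ acts by compact operators on the equivariant Hilbert $D$-module $C_0(X,E)\otimes_{C_0(X)}D$. This defines an additive map $K(Y_\Lambda)\to KK_0^\Lambda(D,D)$, which sends the flat bundle of $\pi$ to $1_D\otimes[\pi]$. Hence $1_D\otimes y=0$. By commutativity of the exterior product,
\[
1_B\otimes y=\xi\otimes_D(1_D\otimes y)\otimes_D\eta=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{torsion}
Let $B$ be dominated by a proper algebra, and let $g,h\in S$.
\begin{enumerate}
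\item The defect $\Delta(g,h)$ is annihilated by $(m!)^n$, where $m=\max_km_k$.
\item If $n\leq3$, then $2\Delta(g,h)=0$.
\item If $n\leq3$ and no $H^2(\Gamma_{z_k},\Z)$ has $2$-torsion, then $\Delta(g,h)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $k$, and put $\Lambda=\Gamma_{z_k}$. Let $E$ be the flat bundle of $\ell^2F_k$, and let $x=[E]-m_k\in K(Y_\Lambda)$. By \eqref{defect} and Lemma \ref{flat}, it is enough to prove each statement with $x$ in place of $\Delta(g,h)$.

(1) The character of the permutation representation of $\mathfrak S_{m_k}$ takes values in $\{0,\dots,m_k\}$. Hence $x(x+1)\cdots(x+m)=0$, which we rewrite as $m!\,x=x\cdot xq(x)$ with $q$ an integer polynomial. Iterating gives $(m!)^nx=x^{n+1}q(x)^n$.

Finally $x^{n+1}=0$, by the following standard argument. Cover the $n$-dimensional complex $Y_\Lambda$ by $n+1$ open sets over which $E$ is trivial. A partition of unity gives $n+1$ bundle maps $\C^{m_k}\to E$, at least one of which is invertible at each point. The tensor product of these two-term complexes is exact, and its class is $\pm x^{n+1}$.

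(2) On a complex of dimension at most $3$, a complex vector bundle of rank at least $2$ has a nowhere vanishing section. So every nonzero bundle is the sum of its determinant and a trivial bundle. Thus $x=[L]-1$, where $L=\det E$ is the flat bundle of the sign character of $F_k$. Since $L^{\otimes2}$ is trivial, so is $L\oplus L$, and $2x=0$.

(3) As $2c_1(L)=0$ in $H^2(\Lambda,\Z)$, the hypothesis gives $c_1(L)=0$. So $L$ is trivial and $x=0$.
\end{proof}

\begin{corollary}
The assignment $[\Gamma g^{-1}\Gamma]\mapsto[T_g]$ defines a ring homomorphism
\[
\Z[\Gamma,S]\to KK_0(A,A)\otimes_{\Z}\mathbf k
\]
in each of the following cases.
\begin{enumerate}
\item $G=\PSL_2(\R)$, $B$ is arbitrary and $\mathbf k=\Z$.
\item $G=\PSL_2(\C)$, $B$ is arbitrary and $\mathbf k=\Z[\frac12]$.
\item $G$ is the isometry group of a real or complex hyperbolic space, $B$ is arbitrary and $\mathbf k=\Q$.
\item $G$ is a Lie group with finitely many components, $B=C_0(X)$ for a second countable, locally compact $S$-space $X$ on which $\Gamma$ acts properly, and $\mathbf k=\Q$.
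\end{enumerate}
\end{corollary}

\begin{proof}
In each case we may take for $Y$ the manifold $\Gamma\backslash G/K$, where $K$ is a maximal compact subgroup. In (1)--(3) the group $\Gamma$ has the Haagerup property \cite{CCJJV}, and in (4) the algebra $B$ is proper. So Theorem \ref{torsion} applies. In (2) we have $n=3$. In (1) each $Y_\Lambda$ is an orientable surface, so $H^2(\Lambda,\Z)$ is $0$ or $\Z$.
\end{proof}

Example \ref{sl3} shows that $\Q$ cannot be replaced by $\Z$ in case (4). Proposition \ref{rational} shows that case (3) does not extend to quaternionic hyperbolic spaces.

\end{document}
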